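# A short proof of the large-$z$ expansions of the Airy tau functions of Painlevé II

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deaño obtained complete large-$z$ expansions of the Hankel determinants of Airy functions that give the special function solutions of Painlevé II. His proof applies steepest descent to $n$-fold integrals, separately in the exponential and oscillatory regimes. We prove both results, with every exponential term and to all orders, by one short induction on $n$. Comparing coefficients in the Toda identity gives a linear system whose matrix tends to the identity. No integrals are used.

## 1. The theorem and what is new

For $C_1,C_2\in\mathbb C$ let

$$\varphi(z)=C_1\operatorname{Ai}(-2^{-1/3}z)+C_2\operatorname{Bi}(-2^{-1/3}z),\qquad \tau_n(z)=\det\big(\varphi^{(j+k)}(z)\big)_{j,k=0}^{n-1},\qquad \tau_0=1 .$$

For $\varphi\not\equiv0$, the functions $q_n=(\log(\tau_{n-1}/\tau_n))'$ are the Airy solutions of $q''=2q^3+zq+n-\frac12$; see [8, 10].

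Let $G(k+1)=0!\,1!\cdots(k-1)!$, with $G(1)=1$, and put

$$K_n=2^{-\frac{3n^2}{4}-\frac n6}\pi^{-\frac n2},\qquad \gamma_{n,r}=2^{\frac52r(n-r)}G(r+1)G(n-r+1),$$

$$M_{n,r}=(-1)^{r(n-r)}\gamma_{n,r},\qquad \psi_{n,r}(z)=(n-2r)\Big(\frac{\sqrt2}{3}z^{3/2}+\frac{n\pi}{4}\Big).$$

Throughout, an asymptotic statement in an open sector holds uniformly on its closed subsectors.

**Theorem A.** *Fix $n\ge1$ and let $z\to\infty$.*

**(i)** *In $|\arg(-z)|<\pi/3$,*

$$\tau_n(z)=K_n(-z)^{-n^2/4}\sum_{r=0}^n\mathbf A_{n,r}(z)\,e^{\frac{\sqrt2}{3}(n-2r)(-z)^{3/2}},$$

*where*

$$\mathbf A_{n,r}\sim(-z)^{\frac32r(n-r)}\sum_{j\ge0}\frac{a^{(j)}_{n,r}}{(-z)^{3j/2}},\qquad a^{(0)}_{n,r}=(-1)^{\lfloor r/2\rfloor}\gamma_{n,r}\,C_1^r\,(2C_2)^{n-r}.$$

**(ii)** *If $C_2=0$, the same formula holds in $|\arg(-z)|<\pi$ with only the term $r=n$.*

**(iii)** *In $|\arg z|<2\pi/3$, and in particular for $z>0$,*

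$$\tau_n(z)=K_nz^{-n^2/4}\Big[\mathbf B_{n,n/2}+2\sum_{0\le r<n/2}\big(\mathbf B_{n,r}\cos\psi_{n,r}+\mathbf D_{n,r}\sin\psi_{n,r}\big)\Big],$$

*where the term $\mathbf B_{n,n/2}$ is absent for odd $n$, and*

$$\mathbf B_{n,r}\sim M_{n,r}z^{\frac32r(n-r)}\sum_{j\ge0}\frac{b^{(j)}_{n,r}}{z^{3j/2}},\qquad \mathbf D_{n,r}\sim M_{n,r}z^{\frac32r(n-r)}\sum_{j\ge0}\frac{d^{(j)}_{n,r}}{z^{3j/2}} .$$

*With $h_m=\sum_q(-1)^q\binom r{m-q}\binom{n-r}q$, the leading coefficients are*

$$b^{(0)}_{n,r}=\sum_{p=0}^{\lfloor n/2\rfloor}(-1)^pC_1^{2p}C_2^{n-2p}h_{2p},\qquad d^{(0)}_{n,r}=\sum_{p=0}^{\lfloor (n-1)/2\rfloor}(-1)^{p-1}C_1^{2p+1}C_2^{n-2p-1}h_{2p+1}.$$

This contains both main theorems of Deaño [6, Theorems 2.2 and 2.5], where (i) is stated for $C_2\neq0$ and (iii) for $z>0$.

We have corrected one misprint. In [6] the sum for $d^{(0)}_{n,r}$ ends at $\lfloor n/2\rfloor-1$, which drops its last term when $n$ is odd. For $n=1$ that would give $d^{(0)}_{1,0}=0$, whereas the classical Airy asymptotics give $C_1$.

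### Previous work

Clarkson [4] studied the Airy solutions on the real line and conjectured that they have pole-free sectors. Deaño proved this as a consequence of his expansions.

To my knowledge, Deaño's is the only proof of the full expansions. It writes $\tau_n$ as a sum of $n$-fold contour integrals by Heine's formula. It then localizes these at saddle points, estimates the tails, makes a Morse change of variables and evaluates Selberg integrals. The oscillatory case needs a second saddle point analysis, a count of contour orientations and a binomial identity. Pan and Prokhorov [11] use the same strategy for Painlevé III.

The papers [1] treat a different limit, $n\to\infty$. Expansions of similar shape for general Painlevé II tau functions along special rays were proposed in [3]. They are studied further in [9], whose Appendix C relates them to the Airy determinants.

Induction with the Toda equation is a known way to find a single leading term; see Clarkson and Jordaan [5]. Step 2 below is that argument. Deaño considers it in [6, Remark 1.1] and sets it aside, because subleading terms and competing exponentials are hard to track. Collecting powers of a parameter in a bilinear equation is also a familiar device; see, for example, [2].

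### What is new

The new point is Step 3 below. After the seed is split into two exponentials and each coefficient is normalized, the Toda identity becomes a linear system with matrix $I+o(1)$. This determines all the exponential terms at once. Their sizes are never compared, so the two regimes need only one proof, and the resulting formula covers every direction of the complex plane.

Besides Cauchy's estimate and the Desnanot–Jacobi determinant identity, we use only two classical facts about Airy functions [7, (9.7.5), (9.2.11)]. With $\zeta=\frac23x^{3/2}$ and certain constants $c_j$, they are

$$2\sqrt\pi\operatorname{Ai}(x)\sim x^{-1/4}e^{-\zeta}\Big(1+\sum_{j\ge1}c_jx^{-3j/2}\Big),\qquad|\arg x|<\pi, \tag{1}$$

$$\operatorname{Ai}(e^{\pm2\pi i/3}x)=\tfrac12e^{\pm\pi i/3}\big(\operatorname{Ai}(x)\mp i\operatorname{Bi}(x)\big). \tag{2}$$

Section 2 contains the induction. Section 3 substitutes the Airy functions into its conclusion.

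## 2. The induction

### Two elementary facts

Write $H_n=H_n[y]=\det(y^{(j+k)}(x))_{j,k=0}^{n-1}$, with $H_0=1$. For every holomorphic $y$ we have the Toda identity

$$H_{n+1}H_{n-1}=H_nH_n''-(H_n')^2,\qquad n\ge1. \tag{3}$$

To see this, let $[j|k]$ be the minor of $(y^{(j+k)})_{j,k=0}^n$ with row $j$ and column $k$ deleted. The Desnanot–Jacobi identity says

$$H_{n+1}H_{n-1}=[n|n]\,[n-1|n-1]-[n-1|n]\,[n|n-1].$$

When $H_n=[n|n]$ is differentiated row by row, only the last row contributes. So $H_n'=[n-1|n]=[n|n-1]$. Differentiating $[n-1|n]$ column by column likewise gives $H_n''=[n-1|n-1]$. This proves (3).

Next fix an open sector, with a branch of $\arg x$. Let $\mathcal A$ be the ring of functions holomorphic there that have an asymptotic expansion $\sum_{j\ge0}\alpha_jx^{-3j/2}$. Let $\mathcal A_1$ be the subset with $\alpha_0=1$.

Such expansions may be differentiated term by term, by Cauchy's estimate on discs of radius $\varepsilon|x|$. In particular, $A\in\mathcal A$ implies $xA'\in\mathcal A$. We also have

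$$\big(x^pe^{k\zeta}A\big)'=x^{p+1/2}e^{k\zeta}\big(kA+x^{-3/2}(pA+xA')\big). \tag{4}$$

Thus differentiation raises the power $p$ by $\frac12$ and multiplies the leading coefficient by $k$.

### The main proposition

Define

$$u_k^\pm=G(k+1)\,(\pm2\sqrt x)^{-\binom k2}\,\big(x^{-1/4}e^{\pm\zeta}\big)^k,\qquad L_{n,r}=(4x)^{r(n-r)}\,u_r^-\,u_{n-r}^+ .$$

Directly from the definitions, for $n\geq 1$ and $1\le r\le n$,

$$u^\pm_{n+1}u^\pm_{n-1}=\pm\frac{n}{2\sqrt x}\,(u_n^\pm)^2,\qquad L_{n+1,r}L_{n-1,r-1}=4x\,L_{n,r}L_{n,r-1}. \tag{5}$$

Since $\binom r2+\binom{n-r}2=\binom n2-r(n-r)$, we can also write

$$L_{n,r}=(-1)^{\binom r2}\,2^{-\binom n2}\,G(r+1)G(n-r+1)\;x^{-n^2/4}\,(8x^{3/2})^{r(n-r)}\,e^{(n-2r)\zeta}. \tag{6}$$

**Proposition B.** *Let $f\in x^{-1/4}e^{-\zeta}\mathcal A_1$ and $g\in x^{-1/4}e^{\zeta}\mathcal A_1$. Define functions $T_{n,r}$ by the polynomial identity in $a,b$*

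$$H_n[af+bg]=\sum_{r=0}^na^rb^{n-r}\,T_{n,r}.$$

*Then $X_{n,r}:=T_{n,r}/L_{n,r}$ belongs to $\mathcal A_1$ for all $0\le r\le n$.*

The functions $f$ and $g$ need not satisfy any differential equation.

**Proof.** *Step 1: it suffices to show that $X_{n,r}\to1$.*

Expanding the determinant writes $T_{n,r}$ as a signed sum of products of $r$ derivatives of $f$ and $n-r$ derivatives of $g$. In each product the orders of the derivatives add up to $n(n-1)$. By (4),

$$T_{n,r}\in x^{\binom n2-\frac n4}e^{(n-2r)\zeta}\mathcal A.$$

By (6), it follows that $X_{n,r}\in x^{3N/2}\mathcal A$, where $N=\binom n2-r(n-r)$ is a nonnegative integer. If $X_{n,r}\to1$, the positive powers in its expansion must vanish and the constant term must be $1$. Hence $X_{n,r}\in\mathcal A_1$.

We now use induction. The proposition holds for $n=0$ trivially and for $n=1$ by hypothesis. Assume it for $n-1$ and $n$, where $n\ge1$.

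*Step 2: the two extreme coefficients.*

These are $T_{n+1,0}=H_{n+1}[g]$ and $T_{n+1,n+1}=H_{n+1}[f]$. Take $y=g$ with the upper sign, or $y=f$ with the lower sign. By induction $H_n[y]\in u_n^\pm\mathcal A_1$, so

$$(\log H_n)''=\pm n\zeta''+O(x^{-2})=\pm\frac n{2\sqrt x}\,(1+o(1)).$$

By (3) and (5),

$$H_{n+1}=\frac{H_n^2}{H_{n-1}}\,(\log H_n)''=u_{n+1}^\pm\,(1+o(1)).$$

Therefore

$$X_{n+1,0}=1+o(1),\qquad X_{n+1,n+1}=1+o(1). \tag{7}$$

*Step 3: the mixed coefficients.*

Let $1\le r\le n$. Put $y=af+g$ in (3) and compare coefficients of $a^{2r-1}$:

$$\sum_jT_{n+1,r+j}\,T_{n-1,r-1-j}=\sum_j\big(T_{n,r+j}\,T''_{n,r-1-j}-T'_{n,r+j}\,T'_{n,r-1-j}\big). \tag{8}$$

Each sum runs over the integers $j$ for which its factors are defined. We divide (8) by

$$Q=L_{n+1,r}L_{n-1,r-1}=4x\,L_{n,r}L_{n,r-1}.$$

Replacing $r$ by $r+j$ changes $r(n-r)$ by $j(n-2r)-j^2$. Hence (6) gives

$$\frac{L_{n+1,r+j}\,L_{n-1,r-1-j}}{Q}=\mathrm{const}\cdot x^{-3j^2},\qquad \frac{4x\,L_{n,r+j}\,L_{n,r-1-j}}{Q}=\mathrm{const}\cdot x^{-3j(j+1)}. \tag{9}$$

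The exponentials have cancelled exactly. The first ratio equals $1$ for $j=0$, the second equals $1$ for $j=0,-1$, and all the other ratios tend to $0$.

On the right of (8), the induction hypothesis and (4) give

$$T'_{n,k}=x^{1/2}L_{n,k}\big(n-2k+o(1)\big),\qquad T''_{n,k}=xL_{n,k}\big((n-2k)^2+o(1)\big).$$

So after division by $Q$, only the terms $j=0$ and $j=-1$ survive in the limit. With $\lambda=n-2r$ and $\mu=\lambda+2$, that limit is

$$\tfrac14\big[(\mu^2-\lambda\mu)+(\lambda^2-\lambda\mu)\big]=\tfrac14(\mu-\lambda)^2=1 .$$

On the left of (8), use (9) and $X_{n-1,k}\to1$. We obtain

$$X_{n+1,r}+\sum_{k=0}^{n+1}\varepsilon_{rk}(x)\,X_{n+1,k}=1+o(1),\qquad 1\le r\le n, \tag{10}$$

where every $\varepsilon_{rk}(x)\to0$.

Together, (7) and (10) are $n+2$ linear equations for $X_{n+1,0},\dots,X_{n+1,n+1}$. Their matrix tends to the identity and their right side tends to $(1,\dots,1)$. Hence $X_{n+1,r}\to1$ for every $r$. By Step 1, the induction is complete. $\square$

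## 3. Proof of Theorem A

Put $x=2^{-1/3}(-z)$, so that $\zeta=\frac{\sqrt2}3(-z)^{3/2}$ and $8x^{3/2}=2^{5/2}(-z)^{3/2}$. Suppose that in some sector

$$2\sqrt\pi\,\varphi(z)=af(x)+bg(x),$$

with $f,g$ as in Proposition B. Then $\tau_n(z)=2^{-n(n-1)/3}(2\sqrt\pi)^{-n}H_n[af+bg](x)$. We have $(-1)^{\binom r2}=(-1)^{\lfloor r/2\rfloor}$ and

$$2^{-n(n-1)/3}\,(2\sqrt\pi)^{-n}\,2^{-\binom n2}\,2^{n^2/12}=K_n .$$

So Proposition B and (6) give the exact formula

$$\tau_n(z)=K_n(-z)^{-n^2/4}\sum_{r=0}^n(-1)^{\lfloor r/2\rfloor}\gamma_{n,r}\,a^rb^{n-r}\,(-z)^{\frac32r(n-r)}\,e^{(n-2r)\zeta}\,X_{n,r}, \tag{11}$$

with $X_{n,r}\in\mathcal A_1$.

It remains to choose $f$ and $g$. For $k\in\mathbb Z$ let $y_k(x)=2\sqrt\pi\,e^{\pi ik/6}\operatorname{Ai}(e^{2\pi ik/3}x)$. By (1),

$$y_k\in x^{-1/4}e^{-(-1)^k\zeta}\mathcal A_1\quad\text{in the sector}\quad|\arg x+2\pi k/3|<\pi .$$

By (2), $y_{\pm1}=\sqrt\pi(\operatorname{Bi}\pm i\operatorname{Ai})$. Also $y_2=iy_{-1}$. The following choices are therefore admissible.

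| Case | Sector | $f$ | $g$ | $a$ | $b$ |
|---|---|---|---|---|---|
| (i) | $\lvert\arg x\rvert<\pi/3$ | $y_0$ | $\frac12(y_1+y_{-1})$ | $C_1$ | $2C_2$ |
| (ii), $C_2=0$ | $\lvert\arg x\rvert<\pi$ | $y_0$ | $x^{-1/4}e^{\zeta}$ | $C_1$ | $0$ |
| (iii) | $\lvert\arg x+\pi\rvert<2\pi/3$ | $y_2$ | $y_1$ | $-i(C_2+iC_1)$ | $C_2-iC_1$ |
| other directions | $\lvert\arg x\pm\pi/3\rvert<2\pi/3$ | $y_0$ | $y_{\pm1}$ | $C_1\mp iC_2$ | $2C_2$ |

**Parts (i) and (ii).** These are formula (11) for the first two rows.

**Part (iii).** In the third row $-z=e^{-\pi i}z$ with $|\arg z|<2\pi/3$, so $\zeta=i\frac{\sqrt2}3z^{3/2}$. Put

$$P_r=(C_2+iC_1)^r(C_2-iC_1)^{n-r}.$$

Then $(-1)^{\lfloor r/2\rfloor}a^rb^{n-r}=e^{-\pi ir^2/2}P_r$. Including the powers of $-z$, the constant phase of the $r$-th term of (11) is

$$\exp\Big[\pi i\Big(\frac{n^2}4-\frac32r(n-r)-\frac{r^2}2\Big)\Big]=(-1)^{r(n-r)}e^{\pi i\,n(n-2r)/4}.$$

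Thus (11) becomes

$$\tau_n(z)=K_nz^{-n^2/4}\sum_{r=0}^nE_r\,e^{i\psi_{n,r}},\qquad E_r=M_{n,r}\,P_r\,z^{\frac32r(n-r)}X_{n,r}.$$

Now $\psi_{n,n-r}=-\psi_{n,r}$ and $M_{n,n-r}=M_{n,r}$. Pairing $r$ with $n-r$ gives the formula in (iii), with

$$\mathbf B_{n,r}=\tfrac12(E_r+E_{n-r}),\qquad \mathbf D_{n,r}=\tfrac i2(E_r-E_{n-r}).$$

These functions have expansions of the stated form, with leading coefficients

$$b^{(0)}_{n,r}=\tfrac12(P_r+P_{n-r}),\qquad d^{(0)}_{n,r}=\tfrac i2(P_r-P_{n-r}).$$

By the binomial theorem, $P_r=\sum_{m=0}^ni^mC_1^mC_2^{n-m}h_m$. Replacing $C_1$ by $-C_1$ turns $P_r$ into $P_{n-r}$. The terms with even $m$ therefore give the stated sum for $b^{(0)}_{n,r}$, and those with odd $m$ give the stated sum for $d^{(0)}_{n,r}$. $\square$

The three sectors in the last two rows of the table cover all directions. So (11) describes $\tau_n$ in a full neighbourhood of infinity, and the pole-free sectors of [6, Corollary 2.3] follow at once.

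**Corollary C.** *Let $\varphi\not\equiv0$. In any closed sector that avoids the rays $\arg z=0,\pm2\pi/3$, the function $\tau_n$ has no zeros and $q_n$ has no poles for large $|z|$. If $C_2=0$, it suffices to avoid the ray $\arg z=0$.*

**Proof.** A sector of the first kind is a closed subsector of one in the table, and in it $|\operatorname{Re}\zeta|\ge c|\zeta|$ for some $c>0$. Since $(a,b)\ne(0,0)$, one nonzero term of (11) exponentially dominates all the others. If $C_2=0$, the second row gives a single nonzero term throughout $|\arg(-z)|<\pi$. In both cases $\tau_n\neq0$ for large $|z|$. The poles of $q_n$ lie among the zeros of $\tau_{n-1}\tau_n$. $\square$
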